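\documentclass[10pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{Stahl--Totik regularity for Dirac operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorems of Eichinger, Gwaltney, and Luki\'c on Dirac operators with uniformly locally square-integrable data: the two-term expansion of the Martin function of the essential spectrum, the universal inequalities, and the equivalent characterizations of regularity. The proof works with the Dirichlet solution alone. A cutoff argument shows that its first component has no zeros near the real points of the resolvent set, and one linearization of a Riccati equation gives its growth rate to second order. No Weyl solutions, series expansions, zero counting, or Martin representation are needed. The root asymptotics are obtained on the whole resolvent set.
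\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the half-line Dirac operator
\[
\Lambda_\varphi = \begin{pmatrix} i & 0 \\ 0 & -i \end{pmatrix} \frac{d}{dx}
+ \begin{pmatrix} 0 & \varphi \\ \bar\varphi & 0 \end{pmatrix},
\]
where $\varphi : [0,\infty) \to \bbC$ is subject to the standing assumption
\begin{equation}\label{hyp}
K := \sup_{x \ge 0} \left( \int_x^{x+1} |\varphi(t)|^2 \,dt \right)^{1/2} < \infty .
\end{equation}
It is self-adjoint in $L^2([0,\infty),\bbC^2)$ on the domain $\{ f \in H^1([0,\infty),\bbC^2) \mid f_1(0) = f_2(0) \}$. We write $\Sigma$ for its spectrum, $\E$ for its essential spectrum, and $\Omega = \bbC \setminus \E$.

Stahl--Totik regularity \cite{ST,Simon} compares the growth of orthogonal polynomials with a Green function. Eichinger and Luki\'c \cite{EL} found the corresponding theory for Schr\"odinger operators, in which a Martin function takes the place of the Green function, and Eichinger, Gwaltney, and Luki\'c \cite{EGL} developed it for Dirac operators. Our purpose is to prove the central results of \cite{EGL}, namely its Theorems 1.1, 1.3, 1.4, 1.6, and 1.8, by a more elementary argument and under the same hypothesis. We state them first and then compare the proofs.

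For a closed, unbounded, nonpolar set $\E \subsetneq \bbR$, the \emph{symmetric Martin function} at $\infty$ is the positive harmonic function $M$ on $\Omega$ which satisfies $M(\bar z) = M(z)$, is bounded on bounded sets, and tends to $0$ at each Dirichlet-regular point of $\E$. It is classical that these properties fix $M$ up to a constant factor \cite{Ancona,Benedicks}. This is the only fact from Martin theory that we use, and it serves only to define $M$. The \emph{Akhiezer--Levin condition} asks that $\lim_{y\to\infty} M(iy)/y > 0$. When it holds, $M_\E$ denotes the multiple of $M$ for which this limit is $1$. For $t \in \E$ we set
\begin{equation}\label{extension}
M_\E(t) = \limsup_{\Omega \ni z \to t} M_\E(z).
\end{equation}
Since $\E$ has zero area, this agrees with the subharmonic extension used in \cite{EGL}. If $\E = \bbR$, we put $M_\E(z) = |\Im z|$, and regular points and harmonic measure refer to the upper half-plane $\bbC_+$.

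\begin{theorem}[{\cite[Theorem 1.1]{EGL}}]\label{thmMartin}
Assume \eqref{hyp}. Then $\E$ is unbounded and nonpolar (so $\Omega$ is Greenian), the boundary point $\infty$ of $\Omega$ is Dirichlet-regular, and the Akhiezer--Levin condition holds. Moreover, there is a constant $b_\E \ge 0$ such that for each $\delta > 0$,
\begin{equation}\label{expansion}
M_\E(z) = \Im\left( z - \frac{b_\E}{2z} \right) + o\left( \frac1{|z|} \right),
\qquad z \to \infty, \quad \delta \le \arg z \le \pi - \delta .
\end{equation}
\end{theorem}

The \emph{Dirichlet solution} $U(x,z) = \binom{u_1(x,z)}{u_2(x,z)}$ is the solution of the differential equation $\Lambda_\varphi U = zU$ with $u_1(0,z) = u_2(0,z) = 1$. We measure its growth by
\[
h_x(z) = \frac1x \log \| U(x,z) \| .
\]
The Martin function bounds this growth from below.

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{EGL}}]\label{thmCT}
Assume \eqref{hyp}. Then $\liminf_{x\to\infty} h_x(z) \ge M_\E(z)$ for every $z \in \bbC \setminus \Sigma$.
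\end{theorem}

To relate $b_\E$ to the operator data, let $\hat f(k) = (2\pi)^{-1/2} \int f(t) e^{-ikt} \,dt$ and, following \cite{EGL}, put
\[
d\sigma_x(k) = \frac1x \bigl| \widehat{\varphi \chi_{[0,x]}}(k) \bigr|^2 \,dk .
\]
By Plancherel's theorem, $\sigma_x(\bbR) = \frac1x \int_0^x |\varphi|^2 \le 2K^2$ for $x \ge 1$. These measures are therefore sequentially precompact in the vague topology, that is, as functionals on $C_0(\bbR)$. Let $\cS(\varphi)$ be the set of their vague limit points as $x \to \infty$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.6]{EGL}}]\label{thmIneq}
Assume \eqref{hyp}. Then
\[
b_\E \le \inf_{\sigma \in \cS(\varphi)} \sigma(\bbR) \le \liminf_{x\to\infty} \frac1x \int_0^x |\varphi(t)|^2 \,dt .
\]
\end{theorem}

The operator is called \emph{regular} when every $\sigma \in \cS(\varphi)$ has total mass $b_\E$. This happens exactly when the Dirichlet solution grows as slowly as Theorem~\ref{thmCT} permits.

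\begin{theorem}[{cf.\ \cite[Theorem 1.8]{EGL}}]\label{thmReg}
Assume \eqref{hyp}. Then the following statements are equivalent:
\begin{enumerate}[(i)]
\item $\sigma(\bbR) = b_\E$ for every $\sigma \in \cS(\varphi)$;
\item $\limsup_{x\to\infty} h_x(t) \le 0$ at every Dirichlet-regular point $t \in \E$;
\item $\limsup_{x\to\infty} h_x(t) \le 0$ for all $t \in \E$ outside a set of harmonic measure zero;
\item $\limsup_{x\to\infty} h_x(z) \le M_\E(z)$ for at least one $z \in \bbC_+$;
\item $\limsup_{x\to\infty} h_x(z) \le M_\E(z)$ for every $z \in \bbC$;
\item $h_x \to M_\E$ locally uniformly on $\bbC \setminus \bbR$ as $x \to \infty$;
\item $h_x \to M_\E$ locally uniformly on $\bbC \setminus \Sigma$ as $x \to \infty$.
\end{enumerate}
\end{theorem}

Statement (vii) and the case of real $z$ in Theorem~\ref{thmCT} are small additions to the statements in \cite{EGL}.

We keep the general plan of \cite{EL,EGL}, which is to take subsequential limits of growth rates and compare them with $M_\E$. The elementary Lemma~\ref{lemHerglotz} is also taken from there, and is reproved below. The plan has three substantial steps, and we carry out each of them differently.

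The first step is to show that the limits are harmonic across the gaps of $\E$. In \cite{EGL}, $\|U\|$ is replaced by $|u_1 - u_2|$ by means of a uniform nesting property of Weyl disks, the zeros of $u_1 - u_2$ in a gap are counted, and limits are taken in the sense of distributions. We show instead that $|u_1| \ge \|U\|/2$ in an $x$-independent neighborhood of $\bbR \setminus \Sigma$. There are then no zeros to count, and it suffices to use normal families of harmonic functions. The proof is a cutoff argument of the kind introduced by Shnol \cite{Shnol}. The conclusion is reminiscent of Fej\'er's theorem that zeros of orthogonal polynomials lie in the convex hull of the support.

The second step is a two-term expansion of the growth rate whose error is controlled as $x \to \infty$. In \cite[Section 4]{EGL}, a Weyl solution is expanded in a series of integrals over simplices on short intervals, the intervals are joined, and the result is transferred to $U$. We linearize the Riccati equation for $u_2/u_1$ on the whole half-line and bound the single error term by Young's inequality. The Riccati equation is classical, and it is used in \cite{EGL} to compare two solutions. Writing the main term as a convolution is an idea of \cite{EGL}. The resulting quadratic form is also familiar as the leading term of the logarithm of the transmission coefficient \cite{KT,KVZ}.

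The third step is the comparison with $M_\E$. In \cite{EGL} it rests on reduced functions on the Martin boundary, a ratio limit theorem going back to \cite{BS}, and the upper envelope theorem. We use the fact that the limits differ from $|\Im z|$ by a \emph{bounded} function, so that the maximum principle is enough. We construct $M_\E$ as a Perron envelope, in the manner of Levin's majorants \cite{Levin}, and we treat (iii) by an inequality of Bernstein--Walsh type, as one does for polynomials \cite{ST,Simon}.

Section~\ref{secDirac} contains the basic bounds on $U$ and the cutoff argument, Section~\ref{secMartin} the potential theory, and Section~\ref{secAsymptotics} the two-term expansion. The four theorems are deduced in Section~\ref{secLimits}.

\section{Dirac operators}\label{secDirac}

Primes denote derivatives in $x$. In components, the equation for $U$ is
\begin{equation}\label{system}
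u_1' = -iz u_1 + i\varphi u_2, \qquad u_2' = iz u_2 - i\bar\varphi u_1 .
\end{equation}
Its solution is entire in $z$ and is never the zero vector. Write $y = \Im z$ and
\[
N = |u_1|^2 + |u_2|^2, \qquad Q = |u_1|^2 - |u_2|^2 .
\]
Then $N(0) = 2$, $Q(0) = 0$, and \eqref{system} gives
\begin{equation}\label{NQ}
Q' = 2yN, \qquad N' = 2yQ + 4 \Re ( i\varphi \bar u_1 u_2 ).
\end{equation}
Since $|Q| \le N$ and $2|u_1u_2| \le N$, it follows that
\begin{equation}\label{basic}
Q(x) = 2y \int_0^x N(t) \,dt, \qquad |(\log N)'| \le 2|y| + 2|\varphi| .
\end{equation}

\begin{lemma}\label{lemBounds}
For $x \ge 1$, the function $h_x$ is continuous and subharmonic on $\bbC$, and
\[
h_x(\bar z) = h_x(z), \qquad |h_x(z)| \le |\Im z| + C, \qquad \text{where } C = 2K+1 .
\]
Moreover, $\liminf_{x\to\infty} h_x(z) \ge |\Im z|$ for $z \notin \bbR$.
\end{lemma}

\begin{proof}
The logarithm of the norm of a nonvanishing entire vector function is continuous and subharmonic. Conjugating \eqref{system} shows that $u_1(x,\bar z) = \overline{u_2(x,z)}$, which gives the symmetry. The bound on $|h_x|$ follows by integrating the inequality in \eqref{basic}, since $\int_0^x |\varphi| \le K(x+1)$. Finally, if $y > 0$, then $Q(1) > 0$ and $Q' = 2yN \ge 2yQ$. Thus $N(x) \ge Q(x) \ge Q(1) e^{2y(x-1)}$ for $x \ge 1$.
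\end{proof}

The next lemma is the only link between the solution $U$ and the spectrum that we need.

\begin{lemma}\label{lemCutoff}
There is an open set $V \supset \bbC_+ \cup (\bbR \setminus \Sigma)$ such that
\[
\tfrac12 \|U(x,z)\| \le |u_1(x,z)| \le \|U(x,z)\|, \qquad x \ge 0, \quad z \in V .
\]
\end{lemma}

\begin{proof}
Since $2|u_1|^2 = N + Q$, it suffices to have $Q \ge -N/2$ on $V$. On $\bbC_+$ we have $Q \ge 0$ by \eqref{basic}.

Now let $z \in \bbC$ be arbitrary and $d(z) = \dist(z,\Sigma)$. Let $\eta$ be the continuous function which is $1$ on $[0,x]$, linear on $[x,x+1]$, and $0$ on $[x+1,\infty)$. Then $\eta U$ is in the domain of $\Lambda_\varphi$, and $(\Lambda_\varphi - z)(\eta U) = i\eta' \binom{u_1}{-u_2}$. By self-adjointness and \eqref{basic},
\[
d(z)^2 \int_0^x N \le d(z)^2 \|\eta U\|_{L^2}^2 \le \| (\Lambda_\varphi - z)(\eta U) \|_{L^2}^2
= \int_x^{x+1} N \le e^{2|y|+2K} N(x).
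\]
As $|Q(x)| = 2|y| \int_0^x N$, we obtain $|Q| \le N/2$ on the open set
\[
W = \{ z \in \bbC \mid 4 |\Im z| \, e^{2|\Im z| + 2K} < d(z)^2 \},
\]
which contains $\bbR \setminus \Sigma$. Take $V = \bbC_+ \cup W$.
\end{proof}

\section{The Martin function}\label{secMartin}

We start with a consequence of the Herglotz representation; compare \cite[Lemma 3.4]{EGL}.

\begin{lemma}\label{lemHerglotz}
Let $g \ge 0$ be harmonic on $\bbC_+$. Then the limit
\[
m(g) = \lim_{y\to\infty} 2y \, g(iy)
\]
exists in $[0,\infty]$. If it is finite, then $g(z) = \Im \int \frac{d\nu(t)}{t-z}$ for a positive measure $\nu$ on $\bbR$ of mass $m(g)/2$, and
\[
g(z) = \Im\left( -\frac{m(g)}{2z} \right) + o\left( \frac1{|z|} \right), \qquad z \to \infty, \quad \delta \le \arg z \le \pi-\delta,
\]
for each $\delta > 0$. In particular, $m(g) = 0$ if and only if $g \equiv 0$.
\end{lemma}

\begin{proof}
By the Herglotz theorem, $g(z) = a \Im z + \int \Im \frac{1}{t-z} \,d\nu(t)$ with $a \ge 0$ and $\nu \ge 0$. Hence
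\[
y \, g(iy) = a y^2 + \int \frac{y^2}{t^2+y^2} \,d\nu(t)
\]
is nondecreasing in $y$. Its limit is $\infty$ if $a > 0$ and $\nu(\bbR)$ if $a = 0$. In the sector we have $|z/(t-z)| \le 1/\sin\delta$, so for finite $\nu$, dominated convergence gives $z \int \frac{d\nu(t)}{t-z} \to -\nu(\bbR)$.
\end{proof}

In the rest of this section, $\E$ is any closed subset of $\bbR$ and $\Omega = \bbC \setminus \E$. We use four textbook facts. In the last two, $\E$ is unbounded and nonpolar, and $\Omega$ is read as $\bbC_+$ if $\E = \bbR$.

\begin{enumerate}
\item[(P1)] Closed polar sets, and in particular points, are removable for bounded harmonic functions \cite[Section 3.6]{Ransford}.

\item[(P2)] (Perron) Suppose that a nonempty family of subharmonic functions on a domain is locally bounded above and is closed under maxima of pairs and under Poisson modification in closed disks. Then its supremum is harmonic \cite[Section 3.6]{AG}.

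\item[(P3)] (Barriers) A point $t \in \E \cup \{\infty\}$ is Dirichlet-regular if some positive superharmonic function on $\Omega$ tends to $0$ at $t$. Conversely, if $t \in \E$ is regular and $\epsilon > 0$, then by Bouligand's lemma there is a positive superharmonic function $\beta$ on $\Omega$ with $\beta(z) \ge 1$ for $|z-t| \ge 1$ and $\limsup_{z\to t} \beta(z) \le \epsilon$ \cite[Section 4.1]{Ransford}.

\item[(P4)] (Harmonic measure) The harmonic measure $\omega_z$ of $\Omega$ gives zero mass to $\{\infty\}$ and to the set of irregular points. If $v$ is subharmonic and bounded above on $\Omega$, $f$ is a bounded Borel function on $\E$, and $\limsup_{\zeta\to t} v(\zeta) \le f(t)$ for all $t \in \E$, then $v(z) \le \int_\E f \,d\omega_z$ on $\Omega$ \cite[Sections 4.2 and 4.3]{Ransford}.
\end{enumerate}

\begin{lemma}\label{lemMartin}
Suppose that $h$ is harmonic on $\Omega$ and that, for some constant $C$,
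\begin{equation}\label{sandwich}
|\Im z| \le h(z) \le |\Im z| + C, \qquad z \in \Omega .
\end{equation}
Then $\E$ is unbounded and nonpolar, the Akhiezer--Levin condition holds, and $|\Im z| \le M_\E(z) \le h(z)$ on $\Omega$.
\end{lemma}

\begin{proof}
The case $\E = \bbR$ is trivial, so we assume that $\Omega$ is connected. If $\E$ were bounded or polar, then $h$ would be harmonic outside some disk, by (P1) in the second case. Its means over large circles $|z| = r$ would then have the form $c_1 + c_2 \log r$. This is impossible, since they are at least $2r/\pi$.

Let $\cF$ be the family of subharmonic functions $v$ on $\Omega$ such that $v - |\Im z|$ is bounded above and $\limsup_{z\to t} v(z) \le 0$ for all $t \in \E$. It contains $|\Im z|$ and is closed under maxima, Poisson modification, and the reflection $z \mapsto \bar z$. Every $v \in \cF$ satisfies $v \le h$, by (P4) applied to $v - h$ and $f = 0$. By (P2), the function $M = \sup_{v \in \cF} v$ is harmonic and symmetric, and
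\[
|\Im z| \le M(z) \le h(z) \le |\Im z| + C .
\]
In particular, $M$ is positive by the minimum principle, it is bounded on bounded sets, and $M(iy)/y \to 1$.

It remains to check that $M$ tends to $0$ at a regular point $t \in \E$. Take $\epsilon$ and $\beta$ as in (P3). On the bounded open set $\Omega \cap \{ |z-t| < 2 \}$, every $v \in \cF$ is at most $C+2$, so $v - (C+2)\beta$ has a nonpositive upper limit at each boundary point of this set. By the maximum principle, $v \le (C+2)\beta$ there. Hence $\limsup_{z\to t} M(z) \le (C+2)\epsilon$ for every $\epsilon > 0$. Thus $M = M_\E$.
\end{proof}

\section{Asymptotic behavior of eigensolutions}\label{secAsymptotics}

By Lemma~\ref{lemHerglotz}, we need the expansion of the growth rate only on the imaginary axis.

\begin{theorem}\label{thmRiccati}
For every $y \ge 1$,
\[
\limsup_{x\to\infty} \left| h_x(iy) - y - \int \frac{2y}{4y^2+k^2} \,d\sigma_x(k) \right| \le \frac{2K^4}{y^2} .
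\]
\end{theorem}

\begin{proof}
Let $z = iy$. Since $Q \ge 0$, the function $s = iu_2/u_1$ is well defined and $|s| \le 1$. By \eqref{system},
\begin{equation}\label{riccati}
\frac{u_1'}{u_1} = y + \varphi s, \qquad s' = -2ys + \bar\varphi - \varphi s^2, \qquad s(0) = i .
\end{equation}
Put $w(t) = e^{-2yt}$ for $t \ge 0$, and extend all functions by zero to $t < 0$. Then $\|w\|_{L^1} = 1/(2y)$, and variation of constants gives
\begin{equation}\label{duhamel}
s = w * \bar\varphi + R, \qquad R = iw - w * (\varphi s^2).
\end{equation}

We first show that $s$ is eventually small. From \eqref{duhamel} and $|s| \le 1$ we have $|s| \le w + 2\, w * |\varphi|$. By the Cauchy--Schwarz inequality and \eqref{hyp},
\[
(w * |\varphi|)^2 \le \frac1{2y} \, w * |\varphi|^2 \le \frac{K^2}{2y} \sum_{n=0}^\infty e^{-2yn} \le \frac{K^2}{y} .
\]
Therefore $\limsup_{t\to\infty} |s(t)|^2 \le 4K^2/y$.

Next we estimate $R$ in the seminorm $\|f\|_* = \limsup_{x\to\infty} \bigl( \frac1x \int_0^x |f|^2 \bigr)^{1/2}$. We have $\|w\|_* = 0$ and $\|\varphi\|_* \le K$, and the bound on $s$ gives $\|\varphi s^2\|_* \le 4K^3/y$. Since $w * f = w * (f\chi_{[0,x]})$ on $[0,x]$, Young's inequality gives $\|w*f\|_* \le \|f\|_*/(2y)$. Hence $\|R\|_* \le 2K^3/y^2$, and
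\begin{equation}\label{error}
\limsup_{x\to\infty} \frac1x \int_0^x |\varphi R| \le \|\varphi\|_* \|R\|_* \le \frac{2K^4}{y^2} .
\end{equation}

Finally, Lemma~\ref{lemCutoff}, \eqref{riccati}, and \eqref{duhamel} give
\[
h_x(iy) + O(1/x) = \frac1x \log |u_1(x,iy)|
= y + \frac1x \Re \int_0^x \varphi \, (w * \bar\varphi) + \frac1x \Re \int_0^x \varphi R .
\]
Let $f = \varphi\chi_{[0,x]}$. Since $w$ is real and $\widehat{w*f}(k) = \hat f(k)/(2y+ik)$, the middle term on the right equals
\[
\frac1x \Re \int_\bbR \bar f \, (w*f) = \int \Re \frac{1}{2y+ik} \,d\sigma_x(k) = \int \frac{2y}{4y^2+k^2} \,d\sigma_x(k)
\]
by Plancherel's theorem. The last term is controlled by \eqref{error}.
\end{proof}

\section{Subsequential limits}\label{secLimits}

From now on, $\E$ is again the essential spectrum. We call $(h,\sigma)$ a \emph{limit pair} if, along some sequence $x_n \to \infty$, we have $h_{x_n} \to h$ locally uniformly on $\bbC \setminus \Sigma$ and $\sigma_{x_n} \to \sigma$ vaguely. We write $A_r g(z)$ for the area mean of $g$ over the disk with center $z$ and radius $r$.

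\begin{theorem}\label{thmLimits}
Every sequence tending to $\infty$ has a subsequence which produces a limit pair. If $x_n \to \infty$ produces the limit pair $(h,\sigma)$, then:
\begin{enumerate}[(a)]
\item $h$ extends to a symmetric harmonic function on $\Omega$ which satisfies \eqref{sandwich};
\item $m(h - \Im z) = \sigma(\bbR)$;
\item $\limsup_{n\to\infty} h_{x_n}(z) \le A_r h(z)$ for all $z \in \bbC$ and $r > 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemCutoff}, the functions $\frac1x \log |u_1(x,\cdot)|$, $x \ge 1$, are harmonic on $V$ and differ from $h_x$ there by at most $(\log 2)/x$. They are locally uniformly bounded by Lemma~\ref{lemBounds}, so they form a normal family. Thus, along a subsequence, $h_x$ converges locally uniformly on $V$ to a harmonic function. By symmetry, the same holds on the reflection of $V$ in $\bbR$, and these two open sets cover $\bbC \setminus \Sigma$. Along a further subsequence, $\sigma_x$ converges vaguely.

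(a) By the preceding argument, $h$ is harmonic on $\bbC \setminus \Sigma$. By Lemma~\ref{lemBounds} and continuity, it is symmetric and satisfies the inequalities \eqref{sandwich} there. The points of $\Sigma \setminus \E$ are isolated in $\Sigma$, so they are removable by (P1).

(b) The integrand in Theorem~\ref{thmRiccati} belongs to $C_0(\bbR)$. Passing to the limit along $x_n$ and multiplying by $2y$, we get
\[
\left| 2y \, (h(iy) - y) - \int \frac{4y^2}{4y^2+k^2} \,d\sigma(k) \right| \le \frac{4K^4}{y}, \qquad y \ge 1 .
\]
Now let $y \to \infty$ and use monotone convergence.

(c) By subharmonicity, $h_{x_n}(z) \le A_r h_{x_n}(z)$. The right side tends to $A_r h(z)$ by bounded convergence, because $\Sigma$ has zero area.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMartin}]
Fix a limit pair $(h,\sigma)$. By Theorem~\ref{thmLimits}(a) and Lemma~\ref{lemMartin}, $\E$ is unbounded and nonpolar, the Akhiezer--Levin condition holds, and $0 \le M_\E - \Im z \le h - \Im z$ on $\bbC_+$. By Theorem~\ref{thmLimits}(b), the number
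\[
b_\E := m(M_\E - \Im z) \ge 0
\]
is finite, so Lemma~\ref{lemHerglotz} gives \eqref{expansion}.

It remains to show that $\infty$ is regular, which is clear if $\E = \bbR$. Otherwise, we claim that $p = h - |\Im z|$ is a barrier. It is nonnegative and superharmonic on the connected set $\Omega$. It is not identically zero, because $|\Im z|$ is not harmonic across a gap. Hence $p > 0$. By Lemma~\ref{lemHerglotz} and symmetry, $p(z) \le \int |z-t|^{-1} \,d\nu(t)$ for $z \notin \bbR$, where $\nu$ is a finite measure. For such $z$, Theorem~\ref{thmLimits}(c) gives $h(z) \le A_r h(z) \le |\Im z| + r + A_r p(z)$, and therefore
\[
p(z) \le r + \int \kappa_r(z-t) \,d\nu(t), \qquad \text{where } \kappa_r = A_r\bigl( |\cdot|^{-1} \bigr).
\]
The function $\kappa_r$ is bounded and tends to $0$ at $\infty$, so the integral tends to $0$ as $z \to \infty$. Since $r$ is arbitrary and $p$ is continuous on $\Omega$, we conclude that $p(z) \to 0$ as $z \to \infty$ in $\Omega$. By (P3), $\infty$ is regular.
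\end{proof}

Lemma~\ref{lemMartin} and Theorem~\ref{thmLimits} apply to every limit pair $(h,\sigma)$. Since $m$ is additive, they give
\begin{equation}\label{key}
h \ge M_\E \text{ on } \Omega, \qquad \sigma(\bbR) = b_\E + m(h - M_\E).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thmCT} and \ref{thmIneq}]
Let $z \in \bbC \setminus \Sigma$. Choose a sequence along which $h_x(z)$ tends to its lower limit, and extract a limit pair. Then $\liminf_{x\to\infty} h_x(z) = h(z) \ge M_\E(z)$ by \eqref{key}.

By Theorem~\ref{thmLimits}, every $\sigma \in \cS(\varphi)$ belongs to a limit pair, so $\sigma(\bbR) \ge b_\E$ by \eqref{key}. For the last inequality, choose a sequence along which $\sigma_x(\bbR)$ tends to its lower limit and $\sigma_x$ converges vaguely, and recall that total mass cannot increase in a vague limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmReg}]
By the compactness in Theorem~\ref{thmLimits}, (vii) holds if and only if $h = M_\E$ for every limit pair. By symmetry and continuity, it is enough to have this equality on $\bbC_+$.

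(i)$\iff$(vii): The measures which occur in limit pairs are exactly the elements of $\cS(\varphi)$. By \eqref{key} and Lemma~\ref{lemHerglotz}, a limit pair has $\sigma(\bbR) = b_\E$ if and only if $h = M_\E$ on $\bbC_+$.

(vii)$\implies$(vi)$\implies$(iv): These are immediate.

(iv)$\implies$(vii): For any limit pair, $h - M_\E$ is a nonnegative harmonic function on $\bbC_+$ which vanishes at the point given by (iv). Hence it vanishes identically.

(vii)$\implies$(v): Let $z \in \bbC$. Apply Theorem~\ref{thmLimits}(c) to a limit pair extracted from a sequence along which $h_x(z)$ tends to its upper limit. This gives $\limsup_{x\to\infty} h_x(z) \le A_r M_\E(z)$. Let $r \to 0$, using \eqref{extension} if $z \in \E$.

(v)$\implies$(ii)$\implies$(iii): The function $M_\E$ vanishes at regular points, and the irregular points have harmonic measure zero by (P4).

(iii)$\implies$(iv): Let $x \ge 1$. By Lemma~\ref{lemBounds} and the inequality $M_\E \ge |\Im z|$, the function $h_x - M_\E$ is subharmonic on $\Omega$, it is bounded above by $C$, and its upper limit at each $t \in \E$ is at most $h_x(t)$. Also, $|h_x| \le C$ on $\E$. Thus (P4) gives
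\[
h_x(i) \le M_\E(i) + \int_\E h_x \,d\omega_i .
\]
By (iii) and Fatou's lemma applied to $C - h_x$, the integral has a nonpositive upper limit along every sequence $x_n \to \infty$. So (iv) holds with $z = i$.
\end{proof}

Finally, we point out that even Section~\ref{secAsymptotics} can be omitted if one wants only the statements which do not involve $\cS(\varphi)$. Since $Q^2 + 4|u_1u_2|^2 = N^2$, the Cauchy--Schwarz inequality in \eqref{NQ} gives $N' \le 2 (y^2 + |\varphi|^2)^{1/2} N$. By concavity of the square root,
\[
h_x(z) \le \left( (\Im z)^2 + \frac1x \int_0^x |\varphi(t)|^2 \,dt \right)^{1/2} + \frac{\log 2}{2x} .
\]
Every limit $h$ along a sequence $x_n$ therefore satisfies $m(h - \Im z) \le \liminf_{n\to\infty} \frac1{x_n} \int_0^{x_n} |\varphi|^2$. This can replace Theorem~\ref{thmLimits}(b) in the proofs of Theorem~\ref{thmMartin} and of the inequality $b_\E \le \liminf_{x\to\infty} \frac1x \int_0^x |\varphi|^2$.

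\end{document}
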